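\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rational surfaces with two six-secants]{An elementary construction of rational surfaces in $\PP^4$ with two six-secants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without computer calculations, of the theorem of v.~Bothmer, Erdenberger and Ludwig that $\PP^4$ contains smooth rational surfaces of degree $11$ and sectional genus $11$ with exactly two six-secants. The surfaces are parametrized by $2\times 2$ minors of a $3\times 4$ matrix of linear forms.
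\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ellingsrud and Peskine \cite{EP}, the smooth rational surfaces in $\PP^4$ form finitely many families. Three families of degree $11$ and sectional genus $11$ appear in \cite{DES} and \cite{Pop}. Their members have no, one and infinitely many $6$-secants respectively. A fourth family, with two $6$-secants, was discovered by v.~Bothmer, Erdenberger and Ludwig \cite{BEL}. They found one surface by a random search over $\mathbb{F}_2$ and verified its properties by computer. A further computation allowed them to lift it to characteristic zero by a method of Schreyer \cite{Sch}. Later v.~Bothmer and Ranestad \cite{BR} showed that the surfaces with this Hilbert function form an irreducible unirational family. They also constructed them by a $(4,5)$ linkage from the union of a plane, a quadric and a special Bordiga surface. As explained in the introduction of \cite{BR}, the smooth examples there are again obtained by computer.

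Here we prove the existence theorem of \cite{BEL} by hand, directly over $\CC$. We start from a $3\times 4$ matrix $M$ of linear forms whose left $3\times 3$ block is symmetric. On a suitable blowup of $\PP^2$ this matrix has generic rank two, and we map to $\PP^4$ by expressing its first two columns in terms of the last two. The resulting relations are linear both in $M$ and in the coordinates of $\PP^4$. This reduces very ampleness and the count of $6$-secants to linear algebra. Beyond that we need only Bertini's theorem and a few intersection numbers.

The type of our linear system is the one found in \cite{BEL}, and as in that paper we locate the $6$-secants by means of quintics containing the surface. A plane quintic with its residual pencil, and a plane and a quadric associated with the surface, already play a role in \cite{BR}. The $\PP^1$-bundle attached to a $3\times4$ matrix is the classical Bordiga scroll (see \cite{Ott}), and the shape of our matrix was suggested by the logarithmic bundles of Dolgachev and Kapranov \cite{DK} for seven lines. No result of these papers is used in the proofs.

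Section \ref{surface} defines the surface and its map to $\PP^4$, Section \ref{embedding} shows that the map is an embedding, and Section \ref{secants} determines the $6$-secants and concludes with the theorem.

\section{The surface}\label{surface}

We work over $\CC$. Fibers and intersections are taken as schemes. A \emph{$6$-secant} of a surface is a line that is not contained in it and meets it in length at least $6$.

Let $y_1,y_2,z_1,\dots,z_4$ be coordinates on $\PP^5$, and let $\lambda_0,\lambda_1,\lambda_2$ be linear forms in $z=(z_1,\dots,z_4)$, all of whose coefficients are nonzero. We identify a point of $\PP^5$ with the matrix
\[
M=\begin{pmatrix}
y_1&\lambda_0&z_1&\lambda_1\\
\lambda_0&y_2&z_2&\lambda_2\\
z_1&z_2&z_3&z_4
\end{pmatrix}.
\]
We write $M_1,\dots,M_4$ for its columns and $N=(M_1,M_2,M_3)$ for its symmetric block. The columns $M_3$ and $M_4$ depend only on $z$.

\begin{lem}\label{l-matrix}
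For general $\lambda_0,\lambda_1,\lambda_2$ the following hold.
\begin{enumerate}
\item The linear form $pMw$ is nonzero for every row vector $p\ne0$ and column vector $w\neq0$. In other words, the four entries of $pM$ are linearly independent, and so are the three entries of $Mw$.
\item The scheme where $M$ has rank one consists of five reduced points with $z_3\ne0$ and a part supported on the two points $z=0$, $y_1y_2=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $pMw=0$, then $p_1w_1=p_2w_2=0$, which confines $(p,w)$ to a threefold in $\PP^2\times\PP^3$. For such a pair, $pMw$ is a combination of $\lambda_0,\lambda_1,\lambda_2,z_1,\dots,z_4$. Its seven coefficients are not all zero, since otherwise $w_4p$ and the symmetric product of $p$ and $(w_1,w_2,w_3)$ would both vanish. So $pMw=0$ is either impossible or imposes four independent conditions on the $\lambda_i$. As $4>3$, the claim follows.

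(2) Suppose that $M$ has rank one and $z_3=0$. Then $z_1^2=z_2^2=0$, hence $\lambda_0z_4=0$, and so $z=0$ and $y_1y_2=0$. Where $z_3\neq0$, the scheme is defined by $y_i=z_i^2/z_3$ and the quadrics
\[
z_1z_2-z_3\lambda_0,\qquad z_1z_4-z_3\lambda_1,\qquad z_2z_4-z_3\lambda_2 .
\]
These span a general net of quadrics in $\PP^3$ through the three coordinate points of the plane $z_3=0$. The three points are cut out by quadrics, so by Bertini's theorem the net has eight reduced base points. Only the three given ones lie on $z_3=0$.
\end{proof}

We fix such $\lambda_i$. Let $F$ be the blowup of $\PP^2$ in $(0:0:1)$, let $L$ be the class of a line, and let $E_0=\{e=0\}$ be the exceptional curve. On $F$ the coordinates of $\PP^2$ become
\[
p=(p_1,p_2,p_3)=(et_1,et_2,p_3),
\]
where $t=(t_1:t_2)$ is the ruling of $F$, with fiber class $D=L-E_0$. The sections $e$ and $p_3$ have no common zero and are coordinates on each fiber. For general linear forms $\alpha_1,\alpha_2$ on $\PP^5$ we put
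\[
S_0=\{\,pM=0,\ \ t_1\alpha_1+t_2\alpha_2=0\,\}\subset F\times\PP^5 .
\]

\begin{prop}\label{p-S0}
The surface $S_0$ is the blowup of $F$ in $14$ distinct points with $p_1p_2\ne0$. The exceptional curves $E_1,\dots,E_{14}$ are lines in $\PP^5$, and the hyperplane class of $\PP^5$ restricts to
\[
\xi=5L-E_0-E_1-\dots-E_{14}.
\]
Over each of the seven matrices of rank one, the fiber of $S_0\to\PP^5$ is a reduced point which satisfies $t_1t_2\neq0$ and lies on none of $E_1,\dots,E_{14}$.
\end{prop}

\begin{proof}
By Lemma \ref{l-matrix}(1), $pM$ defines a surjection $6\sO_F\to4\sO_F(L)$. Let $\sK$ be its kernel. Then $Z=\{pM=0\}$ is the $\PP^1$-bundle of lines in $\sK$. The forms $t_1\alpha_1+t_2\alpha_2$ give sections that generate the rank two bundle $\sE=\sK^*(D)$. From
\[
0\to4\sO_F(-E_0)\to6\sO_F(D)\to\sE\to0
\]
we get $c_2(\sE)=24\,D\cdot E_0+10\,E_0^2=14$. A general one of these sections therefore has $14$ simple zeros, which avoid any given curve, and $S_0\subset Z$ is the blowup of $F$ in these zeros. On $S_0$ the bundle $\sO(-\xi)$ is the kernel of the surjection $\sK\to\sO(D-E_1-\dots-E_{14})$. Since $c_1(\sK)=-4L$, this gives the formula for $\xi$.

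The fiber of $Z$ over a matrix of rank one is the preimage in $F$ of a line. It does not depend on the $\alpha_i$, so it avoids the $14$ points. The equation of $S_0$ intersects it with a general member of $|D|$, and $L\cdot D=1$.
\end{proof}

Let $s_1$ and $s_2$ be the points of $S_0$ over $\{z=0,\ y_2=0\}$ and $\{z=0,\ y_1=0\}$. At $s_i$ we have $p_i=0$ and $t_i\ne0$, so $s_i\in E_0$.

The equation $pM=0$ shows that $p_3z$ is divisible by $e$. Hence $z=eu$ on $S_0$ for a vector $u$ of sections of $\sO(\xi-E_0)$. After division by $e$, the equation $pM=0$ reads
\begin{align}
t_1y_1+et_2\lambda_0(u)+p_3u_1&=0, & t_2y_2+et_1\lambda_0(u)+p_3u_2&=0,\label{e-y}\\
e(t_1u_1+t_2u_2)+p_3u_3&=0, & e\bigl(t_1\lambda_1(u)+t_2\lambda_2(u)\bigr)+p_3u_4&=0.\label{e-u}
\end{align}
The vector $u$ vanishes nowhere. Indeed, $u=0$ gives $z=0$ and $t_1y_1=t_2y_2=0$, so that $M$ has rank one and $t_1t_2=0$, contrary to Proposition \ref{p-S0}.

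We now define the map to $\PP^4$. On $S_0$ all columns of $M$ are annihilated by $p$, so their cross products have the form
\[
M_i\times M_j=\theta_{ij}\,p,\qquad \theta_{ij}\in H^0(S_0,\sO(2\xi-L)).
\]
Since $M_3=eM_3(u)$ and $M_4=eM_4(u)$, we obtain five sections
\[
a_i=\theta_{i4}/e\quad(i=1,2,3),\qquad b_i=\theta_{3i}/e\quad(i=1,2)
\]
of $\sO(2\xi-L-E_0)$. We use the same letters for the coordinates on $\PP^4$, and put $q=a_1b_2-a_2b_1$.

Because $N$ is symmetric, $pN=0$ implies $p_1M_1+p_2M_2+p_3M_3=0$. Thus $p_1\theta_{1j}+p_2\theta_{2j}+p_3\theta_{3j}=0$ for all $j$. For $j\le3$ this says that $(\theta_{23},\theta_{31},\theta_{12})=c\,p$ for some section $c$. For $j=4$ it says that $e(t_1a_1+t_2a_2)+p_3a_3=0$. So there is a section $g$ with
\begin{equation}\label{e-cg}
(b_1,b_2)=c\,(t_2,-t_1),\qquad a_3=eg,\qquad t_1a_1+t_2a_2=-p_3g,
\end{equation}
and consequently
\begin{equation}\label{e-p}
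(-a_3b_2,\ a_3b_1,\ q)=cg\,p .
\end{equation}
Cramer's rule $\theta_{jk}M_i+\theta_{ki}M_j+\theta_{ij}M_k=0$ for three vectors in a plane gives
\begin{align}
a_3M_i&=a_iM_3+b_iM_4\qquad(i=1,2),\label{e-main}\\
a_1M_2-a_2M_1&=c\,p_3M_4(u).\label{e-extra}
\end{align}

\begin{prop}\label{p-base}
The sections $a_1,a_2,a_3,b_1,b_2$ have as base scheme five reduced points, none of them on $E_0,\dots,E_{14}$. They map $s_1$ and $s_2$ to $(1:0:0:0:0)$ and $(0:1:0:0:0)$. The scheme $\{e=c=0\}$ consists of the reduced points $s_1,s_2$, and $g$ is nonzero at both.
\end{prop}

\begin{proof}
Away from $E_0$ the section $\theta_{12}=cp_3$ lies in the ideal $(b_1,b_2)$. So the base scheme there is defined by the $2\times2$ minors of $M$. By Lemma \ref{l-matrix}(2) and Proposition \ref{p-S0}, it consists of the five reduced points over the rank one matrices with $z\ne0$.

Near $E_0$ we may set $p_3=1$, and then the $\theta_{ij}$ are the minors of the first two rows of $M$. Using \eqref{e-y} we find on $E_0$
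\[
u=-(t_1y_1,t_2y_2,0,0),\quad c=y_1y_2,\quad a_1=y_1\lambda_2(u),\quad a_2=-y_2\lambda_1(u).
\]
Hence $c|_{E_0}$ vanishes exactly in the reduced fibers $s_1$ and $s_2$, and $(b_1,b_2)\ne0$ at all other points of $E_0$. At $s_1$ we have $u=(u_1,0,0,0)$ with $u_1\ne0$, so $a_1\ne0$ and $a_2=0$. By \eqref{e-cg} also $a_3=b_1=b_2=0$ and $g=-t_1a_1\neq0$. The point $s_2$ is treated in the same way.
\end{proof}

Let $S$ be the blowup of $S_0$ in the five base points, with exceptional curves $E_{15},\dots,E_{19}$. It is a blowup of $\PP^2$ in $20$ distinct points. By \eqref{e-cg}, $c$ and $g$ vanish at the base points. We divide $a_i,b_i,c,g$ by the equation of $E_{15}+\dots+E_{19}$ and keep their names. Then \eqref{e-y}--\eqref{e-extra} hold on $S$, and we have a morphism
\[
\varphi=(a_1:a_2:a_3:b_1:b_2)\colon S\to\PP^4
\]
with hyperplane class
\[
H=9L-3E_0-2\sum_{i=1}^{14}E_i-\sum_{i=15}^{19}E_i .
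\]
In particular $H^2=11$, $H\cdot D=6$ and $H\cdot E_0=3$.

Consider the plane and the smooth quadric surface
\[
P=\{b_1=b_2=0\},\qquad Q=\{a_3=q=0\}
\]
in $\PP^4$, and the divisors $C=\{c=0\}\in|H-D|$ and $G=\{g=0\}\in|H-E_0|$ on $S$. By \eqref{e-cg} and \eqref{e-p}, the ideals of $P$ and $Q$ pull back to $(c)$ and $g\cdot(e,c)$. Proposition \ref{p-base} therefore gives
\begin{equation}\label{e-PQ}
\varphi^{-1}(P)=C,\qquad \varphi^{-1}(Q)=G\sqcup\{s_1,s_2\}.
\end{equation}

\begin{rem}\label{r-unique}
Let $s\in S$ be a point at which $M$ has rank two. Suppose that this matrix satisfies \eqref{e-main} for some $x=(a:b)\in\PP^4$ with $a_3\ne0$. Then $M_3$ and $M_4$ are independent, so $x$ is the only solution of \eqref{e-main} in $\PP^4$. Hence $x=\varphi(s)$.
\end{rem}

\section{The embedding}\label{embedding}

\begin{prop}\label{p-embedding}
The morphism $\varphi$ is an embedding.
\end{prop}

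\begin{proof}
Otherwise some fiber $\varphi^{-1}(x)$, with $x=(a:b)$, contains a subscheme $\zeta$ of length two. As the blowup of the base scheme, $S$ is a closed subscheme of $S_0\times\PP^4$. So $\zeta$ embeds into $S_0$. We call a map \emph{constant on $\zeta$} if its restriction factors through a reduced point.

\smallskip
\emph{Step 1: $x\notin P$.}
If $x\in P$, then $c=0$ on $\zeta$, and \eqref{e-main} and \eqref{e-extra} give $a_jM_i=a_iM_j$ for all $i,j\le3$. By symmetry, $N$ is on $\zeta$ a multiple of the rank one matrix $(a_ia_j)$. Since $\lambda_0$ involves $z_4$, the six entries of $N$ are coordinates on $\PP^5$. Thus $M$ is constant on $\zeta$. By Proposition \ref{p-S0} it cannot have rank one. So it has rank two, and $pM=0$ determines $p$. Moreover $M_4\neq0$, hence $e\ne0$, and $p$ determines the point of $F$. This contradicts the fact that $\zeta$ embeds into $S_0$.

From now on $c$ is invertible on $\zeta$, so $t$ is constant on $\zeta$ by \eqref{e-cg}. Choose $k$ with $b_k\ne0$. By Lemma \ref{l-matrix}(1), the linear equations
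\begin{equation}\label{e-z}
a_kM_3(z)+b_kM_4(z)=0
\end{equation}
define a reduced point of $\PP^3$.

\smallskip
\emph{Step 2: $\zeta$ embeds into $F$.}
If not, then $\zeta$ lies on one of the lines $E_j\subset\PP^5$ with $1\le j\le14$. For our fixed $x$ the equations \eqref{e-main} are linear in $M$. They hold on $\zeta$, hence on all of $E_j$. If $a_3\neq0$, then $\varphi$ contracts $E_j$ by Remark \ref{r-unique}, although $H\cdot E_j=2$. If $a_3=0$, then \eqref{e-z} holds on $E_j$ and determines $z$ up to a scalar. Since $p_1p_2\ne0$, the equation $pM=0$ expresses $y_1,y_2$ linearly in $z$. So $E_j$ would be a point.

\smallskip
\emph{Step 3: conclusion.}
As $t$ is constant on $\zeta$, Step 2 shows that $p$ is not. Hence the left side of \eqref{e-p} vanishes at $x$, and $g=0$ on $\zeta$. Dividing the identity \eqref{e-main} on $S$ by $e$ gives
\[
gM_k=a_kM_3(u)+b_kM_4(u).
\]
So $u$ satisfies \eqref{e-z} on $\zeta$. We may therefore trivialize our line bundles on $\zeta$ in such a way that $t$ and $u$ are constant nonzero vectors. Since $(e:p_3)$ is not constant on $\zeta$, the coefficients of $e$ and $p_3$ in \eqref{e-u} all vanish. Up to a scalar this means
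\[
u=(t_2,-t_1,0,0),\qquad t_1\lambda_1(u)+t_2\lambda_2(u)=0 .
\]
This is a quadratic equation for $t$ in which $t_1^2$ and $t_2^2$ have nonzero coefficients. It has at most two solutions, and they satisfy $t_1t_2\ne0$. For each of them, $z=eu$ and \eqref{e-y} express $M$ as a linear function of $(e,p_3)$, nonzero for $(e,p_3)\neq0$. Thus $\zeta$ lies on one of at most two smooth rational curves in $F\times\PP^5$. These curves do not depend on the $\alpha_i$, and on each of them $t_1\alpha_1+t_2\alpha_2$ is a linear form in $(e,p_3)$. For general $\alpha_i$ this form is nonzero, so it cannot vanish on a scheme of length two.
\end{proof}

\section{The six-secants}\label{secants}

We now identify $S$ with its image in $\PP^4$.

\begin{lem}\label{l-quintics}
Every $6$-secant of $S$ lies in $P$ or in $Q$.
\end{lem}

\begin{proof}
On $S$ we have the six equations \eqref{e-main} and, by \eqref{e-cg}, the equation
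\begin{equation}\label{e-alpha}
b_1\alpha_2-b_2\alpha_1=0 .
\end{equation}
Four of the equations \eqref{e-main} do not involve $y_1,y_2$, and the other two read $a_3y_i=a_iz_i+b_i\lambda_i$. We use the latter to eliminate $y_1,y_2$ from $a_3$ times \eqref{e-alpha}. This leaves five linear equations for $z$. Their $5\times4$ matrix $\Phi$ has four rows of linear forms and one row of quadrics on $\PP^4$. The maximal minors of $\Phi$ have degree at most $5$, and they vanish on $S$ because $z\neq0$ outside $E_0$.

Conversely, let $x=(a:b)\notin P$ be a zero of these minors with $a_3\ne0$. We claim that $x\in S$. There is a matrix $M$ with $z\neq0$ that satisfies \eqref{e-main} and \eqref{e-alpha}. Put $p=(-a_3b_2,a_3b_1,q)$. This is a point of $F\setminus E_0$ with $t=(-b_2:b_1)$. By \eqref{e-main} we have $p_1M_1+p_2M_2+p_3M_3=0$, so $pN=0$ by symmetry. Multiplying \eqref{e-main} by $p$ then gives $pM_4=0$. Together with \eqref{e-alpha} this shows $(p,M)\in S_0$. If $M$ has rank two, then $x\in S$ by Remark \ref{r-unique}. Otherwise $(p,M)$ is one of the five base points, and $z_3\ne0$. The exceptional curve over it is a line in $\PP^4$. By \eqref{e-cg} and \eqref{e-main} it satisfies the three independent linear equations
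\[
t_1b_1+t_2b_2=0,\qquad a_3z_i=a_iz_3+b_iz_4\quad(i=1,2),
\]
and is therefore defined by them. They also hold at $x$, which proves the claim.

A $6$-secant $\Lambda$ lies on every hypersurface of degree at most $5$ through $S$. By the claim it lies in $P$ or in the hyperplane $a_3=0$. This hyperplane cuts $S$ in the divisor $G+E_0$. Suppose that it contains $\Lambda$ and that $\Lambda\not\subset Q$. Since $E_0$ has degree $3$, some cubic cone $\{f=0\}$ contains $E_0$ but not $\Lambda$. The quintic $qf$ vanishes on the divisor $G+E_0$, hence on $S\cap\Lambda$, but not on $\Lambda$. This is impossible.
\end{proof}

\begin{prop}\label{p-secants}
The $6$-secants of $S$ are the two lines $a_3=a_1=b_1=0$ and $a_3=a_2=b_2=0$. Each meets $S$ in length exactly $6$.
\end{prop}

\begin{proof}
By \eqref{e-PQ}, $S\cap P=C$ is a plane curve of degree $H\cdot(H-D)=5$. So $P$ contains no $6$-secant.

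One ruling of $Q$ consists of the lines
\[
\Lambda_\tau=\{a_3=\tau_1a_1+\tau_2a_2=\tau_1b_1+\tau_2b_2=0\},\qquad\tau\in\PP^1 .
\]
By \eqref{e-cg}, the corresponding projection $Q\to\PP^1$ restricts to $t$ on $G$. As a divisor on $Q$, the curve $G$ therefore has intersection number $(H-E_0)\cdot D=5$ with $\Lambda_\tau$. Its degree is $(H-E_0)\cdot H=8$, so it has intersection number $3$ with the lines of the other ruling.

By \eqref{e-PQ}, $S\cap Q$ is the disjoint union of $G$ and the reduced points $s_1,s_2$. A line of the other ruling that is not contained in $S$ thus meets $S$ in length at most $3+2$. By Proposition \ref{p-base} we have $s_1\in\Lambda_{(0:1)}$ and $s_2\in\Lambda_{(1:0)}$. These two lines are not contained in $S$, because $s_1$ and $s_2$ are isolated in $S\cap Q$. They meet $S$ in length $5+1$. Every other $\Lambda_\tau$ lies in $S$ or meets it in length $5$. Lemma \ref{l-quintics} completes the proof.
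\end{proof}

\begin{thm}[v.~Bothmer, Erdenberger, Ludwig]
In $\PP^4_\CC$ there is a family of smooth rational surfaces of degree $d=11$ and sectional genus $\pi=11$ with $K^2=-11$, each of which has exactly two $6$-secants.
\end{thm}

\begin{proof}
The construction applies to all $(\lambda_0,\lambda_1,\lambda_2,\alpha_1,\alpha_2)$ in a dense open subset of $\CC^{24}$. By Propositions \ref{p-embedding} and \ref{p-secants} it yields smooth surfaces $S\subset\PP^4$ with exactly two $6$-secants. Each is a blowup of $\PP^2$ in $20$ points, so it is rational with $K^2=9-20=-11$. Finally
\[
d=H^2=81-9-56-5=11,\qquad H\cdot K=-27+3+28+5=9,
\]
and adjunction gives $\pi=\frac12(11+9)+1=11$.
\end{proof}

\end{document}
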